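\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{box}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Nonlocal box simulations of two-qubit correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\bf
We ask how many Popescu--Rohrlich boxes are needed to reproduce, exactly and without communication, the statistics of two-outcome measurements on two qubits. We prove that a fixed finite number of boxes suffices for all states. A single box suffices for no partially entangled pure state, and the optimal number is two for all such states close to maximal entanglement.
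\end{abstract}

\section*{Introduction}

A \emph{correlation} assigns to each pair of settings $x$, $y$ a probability distribution of two outcomes $a,b\in\{\pm1\}$. A \emph{box}, in the sense of Popescu and Rohrlich \cite{PR}, takes a bit $u$ from Alice and a bit $v$ from Bob. It returns to them bits $\alpha$ and $\beta$, each uniformly distributed, with $\alpha\oplus\beta=uv$. A correlation \emph{can be simulated by $k$ boxes} if Alice, given $x$, and Bob, given $y$, can produce outcomes with exactly the prescribed distribution, using shared and private randomness, no communication, and never more than $k$ boxes. One strategy must work for all settings.

Up to local unitaries, a pure state of two qubits is $\cos\theta\,|00\rangle+\sin\theta\,|11\rangle$ with $0\le\theta\le\pi/4$. Put $r=\cos2\theta$, $s=\sin2\theta$ and $T=\operatorname{diag}(s,s,1)$. Projective measurements are labelled by unit vectors $x,y\in\R^3$. After a reflection of Bob's labels, they yield the correlation
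\[
\Pi_r(a,b\mid x,y)=\tfrac14\bigl(1+arx_3+bry_3+ab\,Tx\cdot y\bigr).
\]
Let $\cost(r)$ be the least number of boxes that simulate $\Pi_r$. The state is \emph{partially entangled} if $0<r<1$.

Cerf, Gisin, Massar and Popescu \cite{CGMP}, building on \cite{TB}, proved that $\cost(0)=1$. Brunner, Gisin and Scarani \cite{BGS} found that one box is too few for $0<\theta\lesssim\pi/7.8$, which left the more entangled states undecided. The simulation of $\Pi_r$ by Brunner, Gisin, Popescu and Scarani \cite{BGPS} uses four boxes together with a different device, the millionaire box, whose inputs are real numbers. The constructions of \cite{BP,JM} use boxes only, but their number grows with the number of settings. Renner and Quintino \cite{RQ} simulate $\Pi_r$ by communicating one trit; this does not translate into boxes, which cannot alter Bob's marginal. As far as we know, it has remained open whether $\cost(r)$ is finite for even one partially entangled state, and whether it equals 1 for any.

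We answer both questions. For an absolute constant $K$, we show that
\[
2\le\cost(r)\le K\quad(0<r<1),\qquad\qquad \cost(r)=2\quad(0<r\le1/10).
\]
The upper bounds rest on the method of Frenkel \cite{F} and Frenkel and Weiner \cite{FW} for simulating quantum channels. There, a short list of possible outputs is drawn independently of the input, with probabilities given by mixed discriminants, and the Supply--Demand Theorem lets the sender select an entry with the correct distribution. Section~\ref{lists} turns such lists into strategies with boxes. Section~\ref{two} gives the two-box simulation, and Section~\ref{universal} the universal bound. The lower bound, in Section~\ref{one}, can be read independently. Section~\ref{future} lists what remains open.

\bigskip\noindent
{\bf Notations and terminology.}
We write $t_+=\max(t,0)$ and $\sgn0=1$. The unit sphere of $\R^3$ is $\Sp$, its north pole is $e_3$, and its uniform probability measure is $m$. For a unit vector $w$, the variable $w\cdot\la$ is uniform on $[-1,1]$ under $m$. Given Alice's setting $x$ and a point $\la\in\Sp$, we abbreviate
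\[
c=Tx\cdot\la,\qquad z=\la_3,\qquad \ep=1-r.
\]
Note that $s\le|Tx|\le1$. We assume $r<1$ throughout.

A correlation is determined by its \emph{marginals} $\mathbb Ea$, $\mathbb Eb$ and its \emph{correlator} $\mathbb E(ab)$. It is \emph{unbiased} if both marginals vanish.

A \emph{list} of length $k$ in a compact metric space $\Omega$ is a random element $(\omega_1,\dots,\omega_k)$ of $\Omega^k$. It \emph{serves} a probability measure $\mu$ if an index $i$ can be chosen, depending on the list and on further randomness, so that $\omega_i$ has distribution $\mu$.

\section{Lists and boxes}\label{lists}

\subsection{Selecting from a list}

We need Strassen's form \cite[Theorem 11]{St} of the Supply--Demand Theorem. Let $P_1$ and $P_2$ be probability measures on compact metric spaces, and let a closed relation between the spaces be given. If the $P_1$-measure of every closed set is at most the $P_2$-measure of its set of neighbors, then $P_1$ and $P_2$ have a coupling supported on the relation. The following consequence is the step taken in \cite{FW,F} for finite $\Omega$.

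\begin{Lemma}\label{hall}
A list with distribution $P$ serves $\mu$ if $P(R^k)\le\mu(R)$ for all Borel sets $R\subseteq\Omega$.
\end{Lemma}

\begin{proof}
Relate each $k$-tuple to its entries. A closed set $F\subseteq\Omega^k$ with neighborhood $R$ is contained in $R^k$, so $P(F)\le\mu(R)$. The resulting coupling, conditioned on the list, is the required rule of choice.
\end{proof}

\begin{Lemma}\label{lip}
Let $\gamma$ be a probability measure of full support on a compact metric space $\Omega$, and let $L\ge1$. There is a single finite list that serves every probability measure $f\dd\gamma$ for which $g\le f\le L$ holds with some $L$-Lipschitz function $g$ satisfying $\max g\ge1$.
\end{Lemma}

\begin{proof}
Cover $\Omega$ by finitely many open balls $O_j$ of radius $1/(4L)$, and put $\delta=\min_j\gamma(O_j)>0$. The list consists of independent entries: one from $\gamma$ conditioned on each $O_j$, and $n$ more from $\gamma$, where $n\ge2L\max\{1,\log(2/\delta)\}$.

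Let $\mu=f\dd\gamma$ and $t=\mu(R)$. On one of the balls we have $f\ge1/2$, and the corresponding entry lies in $R$ with probability at most $2t/\delta$. Also, $\gamma(R)\le1-(1-t)/L$. Hence all entries lie in $R$ with probability at most
\[
\min\{1,2t/\delta\}\,e^{-n(1-t)/L}.
\]
If $t\le1/2$, this is at most $(2t/\delta)e^{-n/(2L)}\le t$. If $t\ge1/2$, it is at most $e^{-2(1-t)}\le t$. Lemma~\ref{hall} applies.
\end{proof}

Boxes let Bob act on Alice's choice without learning it. The trick is standard \cite{vD,CGMP,DLR}.

\begin{Lemma}\label{xor}
Suppose that the parties share random $\pm1$-valued functions $B_1,\dots,B_k$ of Bob's setting, where $k\ge2$, and that Alice chooses an index $i$ and a sign $e$. With $k-1$ boxes they can produce unbiased outcomes such that $ab=eB_i(y)$.
\end{Lemma}

\begin{proof}
Number the boxes by $j=2,\dots,k$. Alice enters 1 into box $j$ if and only if $j=i$. Bob enters 1 if and only if $B_j(y)\ne B_1(y)$. They output $a=e(-1)^{\sum\alpha_j}$ and $b=B_1(y)(-1)^{\sum\beta_j}$.
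\end{proof}

\subsection{The local part and the unbiased part}

The \emph{local strategy} uses no box. The parties share $\la$, with density $4z_+$ with respect to $m$, and an independent $V$, uniform on $[-1,1]$. They output
\begin{equation}\label{local}
a=\sgn(c-rzV),\qquad b=\sgn(y\cdot\la).
\end{equation}
Write $\Lambda$ for the resulting correlation. Further, put
\begin{equation}\label{fx}
f_x(\la)=\frac2\ep\bigl(|c|-r|z|\bigr)_+,\qquad \mu_x=f_x\dd m,
\end{equation}
and
\[
X(x,y)=\int\sgn(c)\sgn(y\cdot\la)\dd\mu_x.
\]
The next statement is not new in substance. It combines the Kochen--Specker model \cite{KS} with the splitting used in \cite{RQ}; a local part of weight $r$ was obtained in \cite{PBG}. We give the short proof.

\begin{Pro}\label{split}
Each $\mu_x$ is a probability measure, and $\Pi_r=r\Lambda+\ep\,\Xi$, where $\Xi$ is the unbiased correlation with correlator $X$.
\end{Pro}

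\begin{proof}
For $w\in\R^3$, we have $\int4(w\cdot\la)_+\dd m=|w|$. Splitting the integrand into its even and odd parts, we also get
\[
\int4(w\cdot\la)_+\sgn(y\cdot\la)\dd m=2\int(w\cdot\la)\sgn(y\cdot\la)\dd m=w\cdot y.
\]
Apply this to $w=(re_3+aTx)/2$, whose length is $(1+arx_3)/2$. We find that $\Pi_r$ results if $(a,\la)$ has density $2(rz+ac)_+$ and $b=\sgn(y\cdot\la)$. Now
\[
2(rz+ac)_+=4rz_+\,\mathbb P\bigl(\sgn(c-rzV)=a\bigr)+2(ac-r|z|)_+,
\]
as one checks separately for $z>0$ and $z\le0$. The first term gives $r\Lambda$. The second has total mass $\ep$, and equals $\ep f_x$ for $a=\sgn c$ and 0 otherwise. Since $f_x$ is even, this term is unbiased.
\end{proof}

\begin{Cor}\label{listbox}
If one list of $k\ge2$ unit vectors serves $\mu_x$ for all $x$, then $\cost(r)\le k-1$.
\end{Cor}

\begin{proof}
With probability $r$, use the local strategy. Otherwise, apply Lemma~\ref{xor} with $B_j(y)=\sgn(y\cdot\la_j)$, with an index $i$ such that $\la_i$ has distribution $\mu_x$, and with $e=\sgn(Tx\cdot\la_i)$.
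\end{proof}

\section{Nearly maximally entangled states}\label{two}

For $r=0$, two independent uniform vectors serve all $\mu_x$; see \cite{DLR}. For $r>0$, no list of independent uniform vectors can do so, because $f_x$ vanishes on a set of positive measure for some $x$. We use three vectors and keep them away from lying in a plane.

For $\la_1,\la_2,\la_3\in\Sp$, put $\Delta=\det(\la_1,\la_2,\la_3)$. The matrices
\[
E_R=3\int_R\la\la^{\top}\dd m\qquad(R\subseteq\Sp)
\]
form a positive operator valued measure, with $E_\Sp=\mathbf 1$ and $\tr E_R=3m(R)$. Let $D$ be the mixed discriminant of $3\times3$ matrices, the symmetric trilinear form with $D(E,E,E)=\det E$. Following \cite{FW,F}, consider the probability measure $P_0$ on $\Sp^3$ given by
\[
P_0(R_1\times R_2\times R_3)=D(E_{R_1},E_{R_2},E_{R_3}).
\]
It has density $\frac92\Delta^2$ with respect to $m^3$, since $D(\la_1\la_1^\top,\la_2\la_2^\top,\la_3\la_3^\top)=\Delta^2/6$. The number $D(E,E,\mathbf 1)$ is the mean of the three products of two eigenvalues of $E$. Maclaurin's inequalities therefore give
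\begin{equation}\label{mac}
P_0(R^3)\le m(R)^3,\qquad P_0(R\times R\times\Sp)\le m(R)^2.
\end{equation}
The next lemma bounds the determinant in terms of the density to be simulated.

\begin{Lemma}\label{det}
For all $x,\la_1,\la_2,\la_3\in\Sp$, we have
\[
\Delta^2\le\frac{4r^2}{s^2}+\frac98\sum_{i=1}^3f_x(\la_i).
\]
\end{Lemma}

\begin{proof}
Let $t_1\le t_2\le t_3$ be the eigenvalues of $M=\sum\la_i\la_i^\top$. Their sum is 3 and their product is $\Delta^2$. For every $\la$, we have
\[
c^2-r^2z^2\le(1+r)\bigl(|c|-r|z|\bigr)_+=\frac{s^2}2f_x(\la).
\]
Summing over the three vectors, we get
\[
s^2t_1-r^2t_3\le(Tx)^\top M(Tx)-r^2M_{33}\le\frac{s^2}2\sum_{i=1}^3f_x(\la_i).
\]
Multiply by $t_2t_3/s^2$, and use that $t_2+t_3\le3$ implies $t_2t_3^2\le4$ and $t_2t_3\le9/4$.
\end{proof}

\begin{Th}\label{twobox}
If $r\le1/10$, then $\cost(r)\le2$.
\end{Th}

\begin{proof}
Let $P$ be $P_0$ conditioned on $|\Delta|>0.3$. By rotation invariance, each entry of this list has distribution $m$.

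Under $m^3$, the angle $\phi$ between $\la_1$ and $\la_2$ has density $\frac12\sin\phi$. Given these two vectors, $|\Delta|$ is uniform on $[0,\sin\phi]$. So the density of $|\Delta|$ is at most $\mathbb E(1/\sin\phi)=\pi/2$, and
\[
P_0(|\Delta|\le0.3)\le\frac92\cdot\frac\pi2\cdot\frac{0.3^3}3<0.064.
\]
It follows that $P\le1.07\,P_0$.

By Lemma~\ref{hall} and Corollary~\ref{listbox}, it suffices to show that $P(R^3)\le\mu_x(R)$ for all $x$ and $R$. We distinguish three cases according to $t=m(R)$.

\medskip
(1) Let $t\le0.18$. On the support of $P$, we have $4r^2/s^2\le4/99<0.45\Delta^2$. Lemma~\ref{det} then gives $0.55\Delta^2\le\frac98\sum f_x(\la_i)$. Integrating over $R^3$, we obtain
\[
P(R^3)\le1.07\cdot\frac92\cdot\frac9{8\cdot0.55}\cdot3t^2\mu_x(R)\le30t^2\mu_x(R)\le\mu_x(R).
\]

(2) Let $0.18\le t\le0.77$. The variable $h=|c|/|Tx|$ is uniform on $[0,1]$. As $s\ge0.99$ and $\ep\ge0.9$, we have
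\[
f_x\ge\frac{2(sh-r)}\ep=2-\frac{2(1-sh)}\ep\ge2-\frac{2(1-0.99h)}{0.9}\ge2.2(h-0.102).
\]
Thus $f_x\ge2.2(h-0.102)_+$. Among sets of measure $t$, the integral of the right hand side is smallest on $\{h\le t\}$, whence $\mu_x(R)\ge1.1(t-0.102)^2$.

By \eqref{mac}, we have $P(R^3)\le1.07t^3$. On our interval, the ratio $(t-0.102)^2/t^3$ first increases and then decreases. Its values at the endpoints exceed $1.04$ and $0.977$, respectively, and $1.07/1.1<0.973$. This settles the case.

\medskip
(3) Let $t\ge0.77$, and put $u=1-t\le0.23$. By Bonferroni's inequality and \eqref{mac} applied to $\Sp\setminus R$, we have
\[
1-P(R^3)\ge3u-3\cdot1.07u^2\ge2.26u.
\]
On the other hand, $f_x\le2/\ep<2.23$, so $1-\mu_x(R)\le2.23u$.
\end{proof}

\section{A universal bound}\label{universal}

Lemma~\ref{lip} and Corollary~\ref{listbox} already show that $\cost(r)$ is finite, since $f_x$ is $(4/\ep)$-Lipschitz and at most $2/\ep$. They do not give a bound independent of $r$. Indeed, if a list of length $k$ serves all $\mu_x$, then each $\mu_x$ is dominated by the sum of the $k$ marginals of the list. Hence
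\begin{equation}\label{stor}
k\ge\int\sup_xf_x\dd m=\frac2\ep\int_0^1\Bigl(\sqrt{s^2+r^2z^2}-rz\Bigr)\dd z=1+\frac{1+r}{2r}\log\frac{1+r}{1-r},
\end{equation}
which tends to infinity as $r\to1$. This is the comparison of information storability with signalling dimension in \cite{F}.

We shall therefore use lists only when a setting is close to a pole. For the other settings we deliberately produce the wrong correlator in the unbiased part, and correct it by spending one box in the local part.

Put $C=2^{30}$. In the two lemmas below, we assume that $\ep<1/(8C)$. Replacing a setting by its negative only flips the outcome, so we may restrict to $x_3,y_3\ge0$. Write
\[
p=1-x_3,\qquad q=1-y_3.
\]
Call $x$ \emph{polar} if $p<C\ep$, and call $y$ polar if $q<C\ep$. Define
\[
X_0(x,y)=\begin{cases}X(x,y)&\text{if $x$ or $y$ is polar,}\\-1&\text{otherwise.}\end{cases}
\]

Let a prime denote projection to the first two coordinates. We have $\sqrt p\le|x'|\le\sqrt{2p}$, likewise for $y$ and $q$, and $\ep\le s^2\le2\ep$. We shall use the estimates
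\begin{equation}\label{est}
|c-x_3z|\le s|x'|\le2\sqrt{\ep p},\qquad |c|-r|z|\le s.
\end{equation}
The second holds because $|c|\le|T\la|=\sqrt{s^2+r^2z^2}$. Moreover,
\begin{equation}\label{side}
\sgn(y\cdot\la)=\sgn z\qquad\text{whenever }|z|>|y'|,
\end{equation}
since then also $y_3>|\la'|$.

\subsection{Polar settings}

\begin{Lemma}\label{polar}
The unbiased correlation with correlator $X_0$ can be simulated by a number of boxes that does not depend on $r$.
\end{Lemma}

\begin{proof}
In the definition of $X$, we may replace $\mu_x$ by its conditioning $\bar\mu_x$ on the closed upper hemisphere. This has density $f_x$ with respect to the uniform probability measure on that hemisphere. We build two lists.

\medskip
(1) Let $x$ be polar. By \eqref{est}, we have $f_x\le2+4\sqrt C$. On the upper hemisphere,
\[
f_x(\la)\ge g(\la):=\frac2\ep(Tx-re_3)\cdot\la.
\]
The vector $Tx-re_3$ has length $1-rx_3\in[\ep,\ep+p]$, so $g$ is $(2+2C)$-Lipschitz. If $x_3\ge r$, this vector points into the upper hemisphere. If $x_3<r$, its projection has length $s|x'|\ge s^2\ge\ep$. In either case $\max g\ge2$. By Lemma~\ref{lip}, a list $(\la_j)$ of length $k_1$, independent of $r$, serves $\bar\mu_x$ for all polar $x$.

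\medskip
(2) Put $h=\sqrt{2C\ep}\le1/2$. Let $\Omega$ be the cylinder $[0,1]\times(\R/2\pi\Z)$ together with an isolated point $*$. Let $\gamma$ put mass $1/2$ on $*$ and spread mass $1/2$ uniformly on the cylinder. Map the upper hemisphere to $\Omega$ as follows: a point of height $z\le h$ and azimuth $\varphi$ goes to $(\zeta,\varphi)$, where $\zeta=z/h$, and all other points go to $*$.

The image of $\bar\mu_x$ has density at most 2 at $*$. On the cylinder, its density is
\[
2hf_x=\frac{4h}\ep\bigl(|c|-rz\bigr)_+,\qquad c=x_3h\zeta+s|x'|\sqrt{1-h^2\zeta^2}\cos(\varphi-\varphi_x),
\]
where $\varphi_x$ is the azimuth of $x$. As $s\le h$, the function $(|c|-rz)_+$ is at most $h$ and is $3h$-Lipschitz in each of $\zeta$ and $\varphi$. Since $h^2/\ep=2C$, these densities are bounded and Lipschitz on $\Omega$, with absolute constants. By Lemma~\ref{lip}, a list $(\omega_j)$ of length $k_2$, independent of $r$, serves all of them.

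For $\omega$ in the cylinder, let $\la(\omega)$ be its preimage, and put $\la(*)=e_3$. If $y$ is polar and $\la$ is mapped to $\omega$, then $\sgn(y\cdot\la)=\sgn(y\cdot\la(\omega))$ by \eqref{side}.

\medskip
Now apply Lemma~\ref{xor} to the $k_1$ functions $\sgn(y\cdot\la_j)$ together with the $2k_2$ functions
\[
B_j^\pm(y)=\begin{cases}\pm\sgn(y\cdot\la(\omega_j))&\text{if $y$ is polar,}\\-1&\text{otherwise.}\end{cases}
\]
For polar $x$, Alice proceeds with the first list as in Corollary~\ref{listbox}. For other $x$, she selects $\omega_i$ from the second list, and privately draws $\la$ from $\bar\mu_x$ conditioned on having image $\omega_i$. She chooses the function $B_i^{\sgn c}$ and the sign $e=1$. In all cases, the correlator is $X_0$.
\end{proof}

\subsection{Correcting the correlator}

Say that a function $G(x,y)$ has \emph{weight at most $W$} if
\[
G(x,y)=\int u_\xi(x)v_\xi(y)\dd\pi(\xi),
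\]
where $u_\xi$ and $v_\xi$ take values in $[0,1]$, and $\pi$ is a measure of total mass at most $W$. Weights are subadditive. They do not increase when $G$ is multiplied by the indicator of a product set.

\begin{Lemma}\label{repair}
One box simulates the correlation that has the marginals of $\Lambda$, and whose correlator exceeds that of $\Lambda$ by $(\ep/r)(X-X_0)$.
\end{Lemma}

\begin{proof}
Put $G=\ep(X-X_0)$. This vanishes if $x$ or $y$ is polar. Otherwise, by \eqref{fx} and the evenness of $f_x$,
\begin{equation}\label{G}
G(x,y)=\ep(X+1)=8\int_{y\cdot\la>0}\bigl(c-r|z|\bigr)_+\dd m.
\end{equation}
Let $\tau$ run over the numbers $4^jC\ep\le1$, where $j=0,1,\dots$. Let $\Phi$ run over a partition of the circle of azimuths into four quarters. Let $G_{\tau,\Phi}$ agree with $G$ where $\tau\le\min(p,q)<4\tau$ and the azimuth of $y$ is in $\Phi$, and let it vanish elsewhere. Then $G=\sum G_{\tau,\Phi}$. Each term is supported in the product set
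\[
Q_{\tau,\Phi}=\{x:p\ge\tau\}\times\{y:q\ge\tau,\ \text{the azimuth of $y$ is in }\Phi\}.
\]

(1) We claim that $G_{\tau,\Phi}$ has weight at most $\tau/512$.

First consider the part where $\tau\le p<4\tau$ and $q\ge\tau$. Here $x_3-r\le-\tau/2$, so \eqref{est} gives
\[
(c-r|z|)_+\le\bigl(4\sqrt{\ep\tau}-\tau|z|/2\bigr)_+.
\]
The right hand side does not depend on $x$, and its integral is at most $16\ep$. Taking $\xi=\la$ in \eqref{G}, we see that this part has weight at most $128\ep$.

Next consider the part where $\tau\le q<4\tau$ and $p\ge4\tau$. Here $|y'|<\sqrt{8\tau}$. By \eqref{est}, the band $|z|\le\sqrt{8\tau}$ contributes weight at most $8s\sqrt{8\tau}\le32\sqrt{\ep\tau}$. By \eqref{side}, the rest of the sphere contributes a function of $x$ alone, and this function is at most $8\int(c-r|z|)_+\dd m=2\ep$.

Altogether the weight is at most $130\ep+32\sqrt{\ep\tau}$. This is at most $\tau/512$ because $\ep\le2^{-30}\tau$.

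\medskip
(2) We define two events for the shared variable $(\la,V)$ of the local strategy.
\begin{itemize}
\item The event $\mathcal A_{\tau,\Phi}$: the azimuth of $\la$ is within $15^\circ$ of the midpoint of $\Phi$, we have $z\ge1/2$, and $\tau/8\le1-V<\tau/2$.
\item The event $\mathcal B_{\tau,\Phi}$: the azimuth of $-\la$ is within $15^\circ$ of the midpoint of $\Phi$, we have $\sqrt\tau/8\le z<\sqrt\tau/4$, and $V\le-1/2$.
\end{itemize}
As $\tau$ and $\Phi$ vary, all these events are pairwise disjoint. Their probabilities are $3\tau/256$ and $\tau/1024$, respectively. Shrink $\mathcal A_{\tau,\Phi}$ so that its probability is also $\tau/1024$.

Let $(x,y)\in Q_{\tau,\Phi}$. On $\mathcal A_{\tau,\Phi}$, the horizontal parts of $y$ and $\la$ make an angle of at most $60^\circ$, so $y\cdot\la\ge0$. Also, by \eqref{est},
\[
c-rzV\le-z(p-\ep-\tau/2)+2\sqrt{\ep p}\le-p/8+2p/\sqrt C<0.
\]
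So the outcomes \eqref{local} are $(a,b)=(-1,1)$. On $\mathcal B_{\tau,\Phi}$, we have
\[
y\cdot\la\le\frac{\sqrt\tau}4-\frac12\cdot\sqrt\tau\cdot\frac{\sqrt{15}}4<0,\qquad c-rzV\ge-s+\frac{\sqrt\tau}{32}>0.
\]
So the outcomes are $(a,b)=(1,-1)$.

\medskip
(3) We modify the local strategy on $\mathcal A_{\tau,\Phi}\cup\mathcal B_{\tau,\Phi}$, an event of probability $\tau/512$. When it occurs, the parties discard $(\la,V)$. They draw two new shared samples, number 0 conditioned on $\mathcal A_{\tau,\Phi}$ and number 1 conditioned on $\mathcal B_{\tau,\Phi}$. They feed bits $u$, $v$ to the box, and obtain $\alpha$, $\beta$. Alice applies \eqref{local} to sample $\alpha$, and Bob applies it to sample $\beta$.

The marginals are unchanged, whatever $u$ and $v$ are. If $uv=0$, both parties use the same uniformly chosen sample, so the joint distribution is unchanged as well. If $uv=1$ and $(x,y)\in Q_{\tau,\Phi}$, then $ab=1$ in place of $ab=-1$.

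Since $r\ge1/2$, the function $G_{\tau,\Phi}/r$ has weight at most $\tau/256$, and it is supported in $Q_{\tau,\Phi}$. So the parties can choose $u$ and $v$, using a shared $\xi$ and private coins, in such a way that
\[
\mathbb P(uv=1)=\frac{256}\tau\cdot\frac{G_{\tau,\Phi}(x,y)}r.
\]
This raises the correlator by $2\cdot(\tau/512)\cdot\mathbb P(uv=1)=G_{\tau,\Phi}/r$.

We do this for all $\tau$ and $\Phi$. The events are disjoint, so at most one box is used in any run.
\end{proof}

The two lemmas combine to give our main result.

\begin{Th}\label{main}
There is an absolute constant $K$ such that $\cost(r)\le K$ for all $r$. The same number of boxes simulates all two-outcome measurements on any state of two qubits, pure or mixed.
\end{Th}

\begin{proof}
If $\ep\ge1/(8C)$, then every $f_x$ is $32C$-Lipschitz and at most $16C$. Lemma~\ref{lip} and Corollary~\ref{listbox} give a bound independent of $r$.

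If $\ep<1/(8C)$, use the strategy of Lemma~\ref{repair} with probability $r$, and that of Lemma~\ref{polar} with probability $\ep$. The marginals are those of $r\Lambda+\ep\,\Xi$. The correlator exceeds $r$ times that of $\Lambda$ by $\ep(X-X_0)+\ep X_0=\ep X$. By Proposition~\ref{split}, the result is $\Pi_r$.

Product states need no box. A mixed state is handled by drawing a pure state with shared randomness. A general two-outcome measurement on a qubit is a mixture of projective measurements and the two constant ones, and each party can draw from this mixture privately. To perform a constant measurement, a party runs the strategy with an arbitrary setting and overwrites the outcome.
\end{proof}

\section{Simulation by a single box}\label{one}

The proof of the lower bound joins Hardy's ladder \cite{BBDH}, run along meridians, to a chain of nearby settings as in \cite{BC}, run along circles of latitude. A winding number connects the two.

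On finitely many settings, a strategy with one box is a mixture of \emph{deterministic} strategies. In these, each setting is assigned a \emph{wiring}: either a constant outcome, or a pair of bits $(u,\sigma)$. The pair tells the party to enter $u$ into the box, and to output $(-1)^{\sigma+\alpha}$ if the box returns $\alpha$. Under a deterministic strategy, every event concerning $(a,b)$ has probability 0, $1/2$ or 1.

Two nonconstant wirings, $(u,\sigma)$ for Alice and $(v,\sigma')$ for Bob, give equal outcomes exactly when $\sigma\oplus\sigma'=uv$. Assign to them \emph{positions} in $\Z/8\Z$ as follows.
\[
\begin{array}{c|cccc}
\text{wiring}&(0,0)&(1,0)&(0,1)&(1,1)\\\hline
\text{position for Alice}&0&2&4&6\\
\text{position for Bob}&1&7&5&3
\end{array}
\]
The outcomes are equal exactly when the positions differ by $\pm1$. Flipping the outcome of a wiring adds 4 to its position.

\begin{Th}\label{lower}
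If $0<r<1$, then $\cost(r)\ge2$. Finitely many settings suffice to rule out one box.
\end{Th}

\begin{proof}
Write $r=\tanh\chi$ with $\chi>0$, so that $s=1/\cosh\chi$. Put
\[
w(\eta,\varphi)=\Bigl(\frac{\cos\varphi}{\cosh\eta},\frac{\sin\varphi}{\cosh\eta},\tanh\eta\Bigr).
\]
The addition formulas give
\begin{equation}\label{ladder}
\Pi_r\bigl(1,-1\mid w(\eta,\varphi),w(\eta',\varphi')\bigr)=\frac{\cosh(\chi+\eta-\eta')-\cos(\varphi-\varphi')}{4\cosh\chi\cosh\eta\cosh\eta'}.
\end{equation}
Note also that $\Pi_r$ is symmetric in the two parties.

Let $J\ge2$ be even and $n\ge2$. For $0\le j\le J$ and $l\in\Z/2n\Z$, let $[j,l]$ be the setting $w(j\chi,\pi l/n)$. It belongs to Alice for even $j$ and to Bob for odd $j$. Bob has one more setting, the pole $e_3$.

Suppose that one box simulates $\Pi_r$ on these settings. Since $[0,l+n]=-[0,l]$, we may assume that the wiring of $[0,l+n]$ is always the flipped wiring of $[0,l]$.

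For $j<J$, join $[j,l]$ by edges to $[j+1,l]$ and to $[j+1,l+1]$. Such an edge \emph{fails} if the outcome is 1 at its lower end and $-1$ at its upper end. By \eqref{ladder}, an edge of the first kind never fails. An edge of the second kind fails with probability at most $(1-\cos(\pi/n))/4\le\pi^2/(8n^2)$.

Also join each $[J,l]$ to the pole. Such an edge fails if the two outcomes differ, which has probability $(1-\tanh J\chi)/2\le e^{-2J\chi}$.

Call a deterministic strategy \emph{flawed} if some edge fails with positive probability, hence with probability at least $1/2$. The total weight of flawed strategies in the mixture is at most
\begin{equation}\label{flawed}
\frac{\pi^2J}{2n}+4ne^{-2J\chi}.
\end{equation}
We claim that a strategy that is not flawed has the constant outcome 1 at the pole.

Assume the contrary. The probability of outcome 1 is then at most $1/2$ at the pole, and it does not decrease as we go up along edges. So it is at most $1/2$ everywhere. Its values at $[0,l]$ and $[0,l+n]$ sum to 1, so it equals $1/2$ on level 0, and therefore everywhere. Thus all wirings are nonconstant. The two ends of any edge have equal marginals and the edge does not fail, so they have equal outcomes. Their positions therefore differ by $\pm1$.

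Let $d_j(l)\in\{\pm1\}$ be the change of position from $[j,l]$ to $[j+1,l]$, or to the pole if $j=J$. The settings $[j,l]$ and $[j,l+1]$ have a common neighbor, so the change of position from the first to the second is represented by a unique $h_j(l)\in\{-2,0,2\}$. Put $h_{J+1}=0$. The integer
\[
h_j(l)+d_j(l+1)-h_{j+1}(l)-d_j(l)
\]
is divisible by 8 and has absolute value at most 6, so it is zero. Summing over $l$, we see that $\sum_lh_j(l)$ does not depend on $j$. Hence $\sum_lh_0(l)=0$.

However, the positions of $[0,l]$ and $[0,l+n]$ differ by 4. This gives $h_0(l+n)=h_0(l)$ and $h_0(0)+\dots+h_0(n-1)\equiv4\pmod8$. So $\sum_lh_0(l)\ne0$, a contradiction. The claim is proved.

Bob's outcome at the pole is $-1$ with probability $(1-r)/2>0$. By the claim, this is at most \eqref{flawed}. But \eqref{flawed} tends to zero if $n=J^2$ and $J\to\infty$.
\end{proof}

Theorems~\ref{twobox} and~\ref{lower}, together with \cite{CGMP}, give the following.

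\begin{Cor}
Among entangled pure states of two qubits, only the maximally entangled ones can be simulated by a single box. For $0<r\le1/10$, we have $\cost(r)=2$.
\end{Cor}

\section{Future research}\label{future}

We have not determined $\cost(r)$ for $r>1/10$, and the constant $K$ given by our proof is very large. Do two boxes suffice for every state? The range in Theorem~\ref{twobox} has not been optimized. However, the right hand side of \eqref{stor} exceeds 3 for $r\ge0.67$, so weakly entangled states would need something like Lemma~\ref{repair} in addition to a list.

One may also ask about measurements with more than two outcomes, and about qutrits. There is a limit to such extensions. A box can be replaced by one bit of communication, and de Gois, Santos and Vieira \cite{GSV} have shown that no finite amount of communication reproduces all correlations of two four-level systems. They also show that a finite amount suffices for two qutrits. Do finitely many boxes suffice there?

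\end{document}
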